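\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\AG}{A_\Gamma}
\newcommand{\UG}{U(A_\Gamma)}
\newcommand{\WP}{\mathcal P}
\newcommand{\WQ}{\mathcal Q}
\newcommand{\WR}{\mathcal R}
\newcommand{\WN}{\mathcal N}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vcd}{vcd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title{Counting blocks and abelian subgroups of automorphism groups of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Millard and Vogtmann that the untwisted outer automorphism group $\UG$ of a right-angled Artin group contains a free abelian subgroup whose rank is the largest dimension of a principal cube in the spine of its outer space. The partitions defining a cube cut the generators and their inverses into blocks. The subgroup is read off from the blocks, and its rank is estimated by counting them. We also reprove that no abelian subgroup generated by Whitehead automorphisms has larger rank, and recover their criterion for this rank to be the virtual cohomological dimension.
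\end{abstract}

\maketitle

\section{Introduction}

A finite graph $\Gamma$ determines a right-angled Artin group (RAAG) $\AG$, generated by the vertices, in which adjacent vertices commute. Free groups are the RAAGs with no edges, and many features of $\Out(F_n)$ persist in the \emph{untwisted} subgroup $\UG$ of $\Out(\AG)$. This paper is about the free abelian subgroups of $\UG$.

Culler and Vogtmann \cite{CuVo} showed that $\Out(F_n)$ has virtual cohomological dimension $2n-3$ by matching the dimension of the spine of Outer space with the rank of a free abelian subgroup. Charney, Stambaugh and Vogtmann \cite{CSV} built a spine $K_\Gamma$ for $\UG$. Its cubes are described by compatible collections of certain partitions, each based at a vertex of $\Gamma$. Let $L$ be the set of vertices whose links are maximal, and let $M(L)$ be the largest size of a compatible collection based in $L$. The main theorem of Millard and Vogtmann \cite[Theorem 4.25]{MV} is that \emph{for every $\Gamma$, the group $\UG$ contains a free abelian subgroup of rank $M(L)$, generated by $\Gamma$-Whitehead automorphisms.}

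Their proof attaches one automorphism to each partition. These need not commute, so the collection is first altered by a sequence of exchanges, controlled by lemmas on nested partitions. Independence is then proved in turn for one multiplier, for one abelian equivalence class of multipliers, and in general. Corrigan \cite{Cor2} has adapted this argument to symmetric automorphisms, and we know of no other proof.

The proof given here leaves the collection alone. The partitions with a given link $\lk(m)$ cut the generators and their inverses into pieces, and $k$ partitions produce at least $k+3$ pieces. Discard the pieces $\{m\}$ and $\{m\inv\}$, and let powers of $m$ act on the remaining ones independently. Modulo conjugation by $m$ this gives a free abelian group of rank at least $k$. Compatibility says that the groups obtained from different links commute. Their independence is a general fact about distinct multipliers, which can be seen in free quotients of rank two. No exchanges are made, and abelian and non-abelian equivalence classes need not be distinguished.

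We also give short proofs of two companion results of \cite{MV}: the rank $M(L)$ is the largest possible for an abelian subgroup generated by $\Gamma$-Whitehead automorphisms, and it equals $\vcd(\UG)$ under a condition on $\Gamma$. All three theorems are due to Millard and Vogtmann. We do not revisit their retraction of $K_\Gamma$, which has been extended in \cite{Cor1}. Day, Sale and Wade \cite{DSW} compute $\vcd(\UG)$ algorithmically by other methods.

Our systems of blocks are close relatives of the vertex types of McCullough and Miller \cite{MM}. Ardaiz Gal\'e and Mart\'inez-P\'erez \cite{AM} extended these to RAAGs, and showed that they carry free abelian groups of partial conjugations. The difference here is that a generator and its inverse may lie in different blocks. Ideas taken from \cite{MV} and \cite{CSV} are credited where they occur, but are proved afresh. Statements of \cite{MV} are numbered as in its arXiv version.

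Sections~\ref{basics} and~\ref{partitions} contain the definitions. The main theorem is proved in Sections~\ref{commuting} and~\ref{large}, and nothing after that point is needed for it. Section~\ref{largest} shows that the rank is optimal, Section~\ref{VCD} treats the virtual cohomological dimension, and Section~\ref{examples} gives two examples.

\section{Right-angled Artin groups and their automorphisms}\label{basics}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The elements of $V^\pm=V\sqcup V\inv$ are called \emph{letters}, and two letters are \emph{adjacent} if their underlying vertices are joined by an edge. For a letter $x$, let $\lk(x)$ be the set of letters adjacent to $x$, and put
\[
\st(x)=\lk(x)\cup\{x,x\inv\},\qquad Y_x=V^\pm\setminus\st(x).
\]
Note that if $\lk(x)\subseteq\lk(y)$, then $x$ and $y$ are not adjacent.

\begin{definition}
A vertex $m$ is \emph{principal} if $\lk(m)$ is not properly contained in another link. The set of principal vertices is $L$.
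\end{definition}

We need one fact about $\AG$, which is clear from its presentation: a set of pairwise non-adjacent vertices is a basis of a free subgroup, and killing all other vertices retracts $\AG$ onto this subgroup.

\subsection{The untwisted subgroup}
Let $m\in V$. If $x\in Y_m$ and $\lk(x)\subseteq\lk(m)$, then multiplying $x$ on one side by $m$ defines an automorphism, called a \emph{fold}. Conjugating one component of $\Gamma-\st(m)$ by $m$ defines a \emph{partial conjugation}. The group $\UG\leq\Out(\AG)$ is generated by folds, partial conjugations, inversions of generators and automorphisms of $\Gamma$.

\subsection{Automorphisms with a given multiplier}
A \emph{weight at $m$} is a function $f\colon Y_m\to\Z$ that takes equal values on adjacent letters. Extend $f$ by zero on $\st(m)$ and set
\[
\phi_{m,f}(x)=m^{f(x\inv)}\,x\,m^{-f(x)}\qquad(x\in V^\pm).
\]
We call $m$ the \emph{multiplier}. If $f$ is the indicator function of one component of $Y_m$ under adjacency, then $\phi_{m,f}$ is a fold, the inverse of a fold, or a partial conjugation. Since $\phi_{m,f+g}=\phi_{m,f}\phi_{m,g}$, every $\phi_{m,f}$ is an automorphism, and its outer class $[\phi_{m,f}]$ lies in $\UG$. A weight that is constant on $Y_m$ gives conjugation by a power of $m$, so adding a constant to $f$ does not change $[\phi_{m,f}]$.

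\section{$\Gamma$-Whitehead automorphisms and partitions}\label{partitions}

The following are the definitions of \cite{CSV,MV}, rephrased in terms of letters. The \emph{$\Gamma$-Whitehead automorphisms} are the $\phi_{m,f}$ for which $f$ takes values in $\{0,1\}$, together with their inverses. We use the same name for their outer classes.

\begin{definition}\label{partition}
A \emph{$\Gamma$W-partition based at a letter $m$} is a division $\WP=\{P\,|\,P^*\}$ of $V^\pm\setminus\lk(m)$ into two \emph{sides} such that
\begin{enumerate}
\item no letter of $P$ is adjacent to a letter of $P^*$,
\item $m$ and $m\inv$ are on different sides, and
\item each side has at least two letters.
\end{enumerate}
We write $\lk(\WP)=\lk(m)$, and call $\WP$ \emph{principal} if it is based at a principal vertex.
\end{definition}

All bases of $\WP$ have the same link, and each side contains a base. By condition (1),
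\begin{equation}\label{sep}
x\in P,\ y\in P^*\quad\Longrightarrow\quad\lk(x)\cap\lk(y)\subseteq\lk(\WP).
\end{equation}

\begin{definition}
Two $\Gamma$W-partitions are \emph{adjacent} if their bases are. They are \emph{weakly compatible} if they are adjacent or some side of one is disjoint from some side of the other. They are \emph{compatible} if they have such a pair of disjoint sides, or their bases are adjacent and have different stars. For $W\subseteq V$, let $M(W)$ be the largest size of a pairwise compatible collection of $\Gamma$W-partitions based in $W$. Define $\mu(W)$ in the same way using weak compatibility, so that $M(W)\leq\mu(W)$.
\end{definition}

\section{Free abelian subgroups of $\UG$}

\subsection{Commutation and independence}\label{commuting}

The first lemma is the easy half of \cite[Theorem 4.2]{MV}.

\begin{lem}\label{commute}
The automorphisms $\phi=\phi_{m,f}$ and $\psi=\phi_{n,g}$ commute if $m$ and $n$ are equal or adjacent. They also commute if $f(n^{\pm1})=g(m^{\pm1})=0$ and $f(x)g(x)=0$ for all letters $x$.
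\end{lem}

\begin{proof}
In each case $\phi$ and $\psi$ fix both $m$ and $n$, and $m^{f(x)}$ commutes with $n^{g(x)}$ for every letter $x$. Hence both composites send $x$ to $m^{f(x\inv)}n^{g(x\inv)}\,x\,n^{-g(x)}m^{-f(x)}$.
\end{proof}

\begin{lem}\label{independent}
Let $m_1,\dots,m_k$ be distinct vertices and let $\phi_i=\phi_{m_i,f_i}$. If $\phi_1\cdots\phi_k$ is inner, then each $f_i$ is constant on $Y_{m_i}$.
\end{lem}

\begin{proof}
Say the product is conjugation by $w$. On the abelianization $\Z^V$, the map $\phi_i$ changes only the $m_i$-coordinate of a vector, and no other factor can undo the change. The product acts trivially, so every factor does. Thus $f_i(x)=f_i(x\inv)$ for all $i$ and $x$, and each $\phi_i$ sends every generator to a conjugate of itself.

Fix $i$ and a vertex $x\in Y_{m_i}$, and kill all generators except $m_i$ and $x$. Every factor descends to the free quotient $\langle m_i,x\rangle$. There $\phi_i$ becomes conjugation by $m_i^{f_i(x)}$, and each other factor becomes conjugation by a power of $x$ (the trivial power unless its multiplier is $x$). The quotient has trivial center, so $f_i(x)$ is the exponent sum of $m_i$ in $w$. This does not depend on $x$.
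\end{proof}

\subsection{Large abelian subgroups}\label{large}

\begin{definition}\label{system}
A \emph{block system} consists of a set $S\subseteq V$ and, for each $m\in S$, a division of $Y_m$ into $r_m+1\geq1$ non-empty \emph{$m$-blocks}, with adjacent letters in the same block. For all distinct non-adjacent $m,n\in S$ we require:
\begin{itemize}
\item[(B1)] $n$ and $n\inv$ lie in a single $m$-block, denoted $B_m(n)$;
\item[(B2)] the sets $D_m(n)=Y_m\setminus B_m(n)$ and $D_n(m)=Y_n\setminus B_n(m)$ are disjoint.
\end{itemize}
The \emph{rank} of the system is $\sum_{m\in S}r_m$.
\end{definition}

\begin{prop}\label{group}
Given a block system of rank $r$, the classes $[\phi_{m,f}]$, with $m\in S$ and $f$ constant on each $m$-block, generate a free abelian group of rank $r$. It has a basis of $\Gamma$-Whitehead automorphisms.
\end{prop}

\begin{proof}
Consider two generators $[\phi_{m,f}]$ and $[\phi_{n,g}]$. If $m$ and $n$ are distinct and non-adjacent, subtract constants so that $f$ vanishes on $B_m(n)$ and $g$ vanishes on $B_n(m)$. Then $fg=0$ by (B2). So in all cases the generators commute by Lemma~\ref{commute}. By Lemma~\ref{independent}, the group is the direct sum over $m\in S$ of the groups $\Z^{r_m+1}/\text{constants}$. The indicator functions of all but one of the $m$-blocks give a basis of the $m$-th summand.
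\end{proof}

The next lemma is the familiar bound on the number of interior edges of a tree with $b$ leaves.

\begin{lem}\label{count}
Suppose a set with $b$ elements is divided in $k\geq1$ different ways into two sides, each with at least two elements. If any two of the divisions have a pair of disjoint sides, then $k\leq b-3$.
\end{lem}

\begin{proof}
Fix an element $z$ and take from each division the side missing $z$. Any two of these $k$ sets are nested or disjoint. Start with the $b-1$ singletons other than $\{z\}$, and fuse each of the $k$ sets into a single part, in order of increasing size. Every step lowers the number of parts. At least two parts remain at the end, because $\{z\}$ is not a side.
\end{proof}

\begin{thm}[Millard--Vogtmann]\label{main}
Let $\Pi$ be a weakly compatible collection of principal $\Gamma$W-partitions. Then $\UG$ contains a free abelian subgroup of rank $|\Pi|$ with a basis of $\Gamma$-Whitehead automorphisms. In particular, it contains such a subgroup of rank $M(L)$.
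\end{thm}

\begin{proof}
By Proposition~\ref{group} it is enough to find a block system of rank at least $|\Pi|$. For each link that occurs in $\Pi$, choose one vertex with that link, and let $S$ be the set of chosen vertices. For $m\in S$ put
\[
\Pi_m=\{\WP\in\Pi:\lk(\WP)=\lk(m)\},\qquad E_m=\{x\in V^\pm:\lk(x)=\lk(m)\}.
\]
Both sides of each member of $\Pi_m$ meet $E_m$.

Cut $V^\pm\setminus\lk(m)$ into \emph{pieces} as follows. Each letter of $E_m$ is a piece by itself, and two other letters are in the same piece if no member of $\Pi_m$ separates them. Letters of $E_m$ have no neighbors outside $\lk(m)$, so adjacent letters are in the same piece. The $m$-blocks are the pieces other than $\{m\}$ and $\{m\inv\}$, so there are $r_m+3$ pieces.

Each side of a member of $\Pi_m$ is a union of pieces. It contains at least two of them, since it properly contains a one-letter piece. No two members of $\Pi_m$ are adjacent, so any two have disjoint sides. Lemma~\ref{count}, applied to the set of pieces, gives $|\Pi_m|\leq r_m$. Hence $|\Pi|\leq\sum r_m$.

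It remains to check (B1) and (B2) for distinct non-adjacent $m,n\in S$. The set $E_n$ misses both $\lk(m)$ and $E_m$. Since $n$ is principal, $\lk(n)\not\subseteq\lk(m)$, so by \eqref{sep} each $\WP\in\Pi_m$ has all of $E_n$ on one side. Call that side $P^*$. This proves (B1). Likewise each $\WQ\in\Pi_n$ has all of $E_m$ on one side $Q^*$, and
\[
D_m(n)\subseteq E_m\cup\bigcup_{\WP\in\Pi_m}P,\qquad
D_n(m)\subseteq E_n\cup\bigcup_{\WQ\in\Pi_n}Q.
\]
Now $Q^*\supseteq E_m$ meets both sides of $\WP$, and $P^*\supseteq E_n$ meets both sides of $\WQ$. As $\WP$ and $\WQ$ are weakly compatible and not adjacent, it follows that $P\cap Q=\emptyset$. Also $E_m\cap Q=E_n\cap P=E_m\cap E_n=\emptyset$. So the two right-hand sides are disjoint, which proves (B2).
\end{proof}

\subsection{The rank is optimal}\label{largest}

We begin with a converse to Lemma~\ref{commute}, corresponding to the other half of \cite[Theorem 4.2]{MV}.

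\begin{lem}\label{converse}
Let $m,n$ be distinct non-adjacent vertices. Let $f,g$ be non-constant weights at $m,n$, normalized so that $f(n\inv)=g(m\inv)=0$. If $[\phi_{m,f}]$ and $[\phi_{n,g}]$ commute, then $f(n)=g(m)=0$ and $fg=0$.
\end{lem}

\begin{proof}
Write $\phi=\phi_{m,f}$, $\psi=\phi_{n,g}$, $a=f(n)$ and $b=g(m)$, so that $\phi(n)=nm^{-a}$ and $\psi(m)=mn^{-b}$. The exponent sums of $m$ in $\phi\psi(m)$ and $\psi\phi(m)$ are $1+ab$ and $1$. Hence $ab=0$, and by symmetry we may assume $a=0$.

Let $x$ be any letter with $f(x)\neq0$; there is at least one. Then $x\in Y_m$, and $x\in Y_n$ because $f(n^{\pm1})=0$. So $F=\langle m,n,x\rangle$ is a free retract of $\AG$ of rank three, mapped into itself by $\phi$ and $\psi$. Applying the retraction shows that on $F$ the maps $\phi\psi$ and $\psi\phi$ differ by conjugation by an element of $F$. Both send $n\mapsto n$ and $m\mapsto mn^{-b}$, so this element is trivial. Comparing the words to the right of $x$ in $\phi\psi(x)=\psi\phi(x)$ gives
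\[
m^{-f(x)}\,n^{-g(x)}=n^{-g(x)}\,(mn^{-b})^{-f(x)}.
\]
The exponent sum of $n$ shows that $b=0$, and then $g(x)=0$.
\end{proof}

Every block system has the following two properties. A common neighbor of letters in different $n$-blocks can lie neither in $Y_n$ nor in $\{n^{\pm1}\}$, so
\begin{equation}\label{blocksep}
x,y\text{ in different $n$-blocks}\quad\Longrightarrow\quad\lk(x)\cap\lk(y)\subseteq\lk(n).
\end{equation}
If $m,n\in S$ are distinct and non-adjacent, then no letter of $D_n(m)$ is equal or adjacent to $m^{\pm1}$. So $D_n(m)\subseteq Y_m$, and (B2) gives
\begin{equation}\label{inside}
\{n^{\pm1}\}\cup D_n(m)\subseteq B_m(n).
\end{equation}

As in \cite{MV}, we now trade non-principal multipliers for ones with larger links.

\begin{lem}\label{principal}
For every block system there is one of the same rank with $S\subseteq L$.
\end{lem}

\begin{proof}
Suppose $u\in S$ is not principal, and let $T=\{m\in S\setminus\{u\}:\lk(u)\subseteq\lk(m)\}$. If $T$ is empty, pick a principal vertex $p$ with $\lk(p)\supsetneq\lk(u)$. By \eqref{blocksep}, no $n\in S$ has $p$ and $p\inv$ in different blocks, so we may add $p$ to $S$ with the single block $Y_p$. Thus we may assume $T\neq\emptyset$. Choose $m\in T$ with $|D_m(u)|$ as large as possible.

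Let $n\in S\setminus\{m,u\}$ be non-adjacent to $m$, and hence to $u$. We claim that $B_n(m)=B_n(u)$. If not, then $n\in T$ by \eqref{blocksep}, and $u\in D_n(m)\subseteq B_m(n)$ by \eqref{inside}. Using \eqref{inside} again,
\[
D_m(u)=D_m(n)\subsetneq B_n(m)\subseteq D_n(u),
\]
contrary to the choice of $m$.

By \eqref{inside}, the $r_u$ different $u$-blocks that make up $D_u(m)$ lie in $B_m(u)$, and they do not contain $u$. Cut them out of $B_m(u)$ as new $m$-blocks, and delete $u$ from $S$. The rank is unchanged. Since $\lk(u)\subseteq\lk(m)$, no letter of a $u$-block is adjacent to a letter of $Y_m$ outside that block, so adjacent letters still share an $m$-block. For $n$ as in the claim, the set $\{n^{\pm1}\}\cup D_n(m)=\{n^{\pm1}\}\cup D_n(u)$ lies in one old $m$-block and in one $u$-block, by \eqref{inside}. It therefore lies in one new $m$-block, which gives (B1) and (B2) for the pair $m,n$. The new system has fewer non-principal vertices, and we finish by induction.
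\end{proof}

\begin{thm}[{\cite[Theorem 4.28]{MV}}]\label{optimal}
An abelian subgroup $G\leq\UG$ generated by $\Gamma$-Whitehead automorphisms has rank at most $M(L)$.
\end{thm}

\begin{proof}
Discard the trivial generators and let $S$ be the set of multipliers of the others. Put two letters of $Y_m$ in the same $m$-block if they have equal weights for every generator with multiplier $m$. By Lemma~\ref{converse} this is a block system, and $G$ lies in the group given by Proposition~\ref{group}. By Lemma~\ref{principal}, it suffices to show that a block system with $S\subseteq L$ has rank at most $M(L)$.

Members $m,m'$ of $S$ with the same star have $Y_m=Y_{m'}$. They also have $D_n(m)=D_n(m')$ for every $n\in S$ outside that star. So we may give all of them the blocks of one that has the most blocks, as in \cite[Lemma 4.19]{MV}. This preserves (B1) and (B2) and does not lower the rank. Do this for each star in turn.

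Number the $m$-blocks $B_0,\dots,B_{r_m}$, using the same numbering for equal stars. For $1\leq i\leq r_m$, define a principal $\Gamma$W-partition $\WP_{m,i}$ by
\[
P_{m,i}=\{m\}\cup B_0\cup\dots\cup B_{i-1},\qquad
P_{m,i}^*=B_i\cup\dots\cup B_{r_m}\cup\{m\inv\}.
\]
These are distinct, because $m$ is the only member of $S$ that $\WP_{m,i}$ separates from its inverse. Consider $\WP_{m,i}$ and $\WP_{n,j}$ with $i\leq j$. If $\st(m)=\st(n)$, then $P_{m,i}\cap P^*_{n,j}=\emptyset$. If the stars differ and $m,n$ are adjacent, the partitions are compatible by definition. In the remaining case, the side of $\WP_{n,j}$ missing $m$ lies in $B_m(n)$ by \eqref{inside}, so it is disjoint from one side of $\WP_{m,i}$. The collection is therefore compatible, and $\sum r_m\leq M(L)$.
\end{proof}

\begin{rem}\label{equal}
Together the two proofs show that $\mu(L)=M(L)$, and that this number is the largest rank of a block system. The indicator functions of the sets $P_{m,i}\setminus\{m\}$ give another basis of the group in Proposition~\ref{group}. So, as in \cite{MV}, a subgroup of rank $M(L)$ can be freely generated by one $\Gamma$-Whitehead automorphism for each member of a compatible collection of principal partitions.
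\end{rem}

\section{Virtual cohomological dimension}\label{VCD}

This section quotes two results. The group $\Out(\AG)$ is virtually torsion-free \cite{ChVo}, and $\UG$ acts properly on a contractible complex $K_\Gamma$ of dimension $\mu(V)$ \cite{CSV}. (Weak compatibility is the notion used in the proofs of \cite{CSV}; see \cite[Remark 3.8]{MV}.) With Theorem~\ref{main} they give
\begin{equation}\label{bounds}
M(L)\leq\vcd(\UG)\leq\mu(V).
\end{equation}

It is convenient to allow \emph{thin} partitions, which satisfy (1) and (2) of Definition~\ref{partition} but have a side with one letter. A thin partition is weakly compatible with every partition. The next lemma is \cite[Lemma 3.4]{CSV}.

\begin{lem}\label{nested}
Let $\WP,\WQ$ be non-adjacent partitions, possibly thin. If $P\cap Q=\emptyset$, then $P\subseteq Q^*$. Hence if $\WP,\WQ$ are weakly compatible and $P^*\cap Q^*\neq\emptyset$, then $P$ and $Q$ are nested or disjoint.
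\end{lem}

\begin{proof}
A base $n\in Q$ of $\WQ$ is in neither $\lk(\WP)$ nor $P$, so $n\in P^*$. Thus $P$ misses $\lk(n)$ as well as $Q$. For the second statement, apply the first to a pair of disjoint sides.
\end{proof}

The following is \cite[Theorem 5.2]{MV}, with the hypothesis stated in the form used in the proof there. The idea of exchanging one partition at a time comes from that proof, but we need no preliminary adjustment of the collection.

\begin{thm}\label{condition}
Suppose that for each non-principal vertex $u$, the principal vertices $m$ with $\lk(m)\supseteq\lk(u)$ lie in one component of $\Gamma-\lk(u)$. Then
\[
M(V)=\mu(V)=M(L)=\vcd(\UG).
\]
\end{thm}

\begin{proof}
Among weakly compatible collections of size $\mu(V)$, choose $\Pi$ to maximize $\sum_{\WP\in\Pi}|\lk(\WP)|$. By Remark~\ref{equal} and \eqref{bounds}, it suffices to show that all members of $\Pi$ are principal. Suppose instead that some member has a non-maximal link $\lambda$.

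Call a letter $x$ \emph{high} if $\lk(x)\supsetneq\lambda$. A high letter has a neighbor outside $\lambda$, and shares that neighbor with any principal vertex whose link contains $\lk(x)$. By hypothesis, then, the vertices of all high letters lie in one component of $\Gamma-\lambda$, and this component contains an edge. So a partition with link $\lambda$ has all high letters on one side. Call the other side \emph{low}.

Choose $\WQ\in\Pi$ with link $\lambda$ whose low side $Q$ is maximal, and a base $u\in Q$. Among the members of $\Pi$ and the thin partitions, choose
\begin{itemize}
\item $\WN$, with a side $N$ that is maximal subject to $u\in N\subsetneq Q$;
\item $\WP$, with a side $P$ that is minimal subject to $Q\subseteq P$ and $\lk(\WP)\supsetneq\lambda$.
\end{itemize}
Thin partitions provide candidates for both: $\{u\}$ for $N$ and, by Lemma~\ref{nested}, the side opposite a single high letter for $P$. Let $m\in P$ be a base of $\WP$. It is high, so $m^{\pm1}\in Q^*$.

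The partition $\WN$ has a base in $Q$, so it is not adjacent to $\WQ$, and $Q^*\subseteq N^*$ by Lemma~\ref{nested}. Thus $\WN$ separates $u$ from $m$, and $\lk(\WN)\supseteq\lambda$ by \eqref{sep}. Equality holds because $Q$ has no high letters. All neighbors of letters of $N$ therefore lie in $N\cup\lambda$, and
\[
\WP'=\{\,P\setminus N\ |\ P^*\cup N\,\}
\]
is a $\Gamma$W-partition based at $m$. Indeed, its first side contains $m$ and $Q\setminus N$, and its second contains $m\inv$ and $u$. This also shows that $\WP'$ is not weakly compatible with $\WQ$, so $\WP'\notin\Pi$.

Let $\WR$ be any member of $\Pi$ that is not weakly compatible with $\WP'$. It is not adjacent to $\WP$, and hence not to $\WQ$ or $\WN$. Both its sides meet $P$, so one side $R$ misses $P^*$. By Lemma~\ref{nested}, $R\subsetneq P$ and $m\inv\in R^*$. As $m\inv$ also lies in $N^*$ and $Q^*$, the set $R$ is nested with or disjoint from each of $N$ and $Q$. It meets both $N$ and $P\setminus N$, so $N\subsetneq R$, and the maximality of $N$ gives $Q\subseteq R$. Now $\WR$ separates $u$ from $m\inv$, so $\lk(\WR)\supseteq\lambda$. The minimality of $P$ gives $\lk(\WR)=\lambda$, and the maximality of $Q$ then gives $\WR=\WQ$.

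We may therefore replace $\WQ$ by $\WP'$. This increases the sum of the sizes of the links, a contradiction.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $\AG$ be free on $a,b,c$, and let $\Pi$ consist of the three partitions with sides $\{a,b\}$, $\{a\inv,c\}$ and $\{b\inv,c\inv\}$. They are compatible but have no common base. By Lemma~\ref{converse}, no choice of bases as multipliers makes the three associated $\Gamma$-Whitehead automorphisms commute. The proof of Theorem~\ref{main} applies to $\Pi$ as it stands. With $S=\{a\}$ it produces the four blocks $\{b\}$, $\{b\inv\}$, $\{c\}$, $\{c\inv\}$, and so a copy of $\Z^3$.
\end{example}

\begin{example}
Let $\Gamma$ consist of three disjoint edges. Each $Y_m$ has two components, so $r_m\leq1$ in any block system. If $m$ and $n$ lie on different edges and $r_m=r_n=1$, then $D_m(n)$ and $D_n(m)$ both consist of the letters of the third edge, which violates (B2). The two ends of one edge give a system of rank $2$, so $M(L)=2$. Every vertex is principal, and Theorem~\ref{condition} gives $\vcd(\UG)=2$.
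\end{example}

\end{document}
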